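\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\title{A short proof of the eigenvalue upper bounds\\ for the magnetic Schr\"odinger operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\scal}[2]{\langle{#1},{#2}\rangle}
\newcommand{\abs}[1]{\lvert{#1}\rvert}
\newcommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\LZ}{\mathcal L_{\mathbf Z}}
\newcommand{\D}{\mathcal D}

\begin{document}
\maketitle

\begin{abstract}
Colbois, El Soufi, Ilias and Savo bounded all the eigenvalues $\lambda_k(H_{A,q})$ of a magnetic Schr\"odinger operator on a closed manifold, in terms of integral quantities of the potentials and of either the conformal class or a lower Ricci bound. Their proof rests on theorems of Grigor'yan--Nadirashvili--Sire and of Hassannezhad. We give a direct and elementary proof, which consists of one greedy selection of balls and one partition of unity. It yields both bounds at once, and removes the sign condition on the potential from the second. Short proofs of their bounds for $\lambda_1$ and $\lambda_2$ are also included.
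\end{abstract}

\section{Introduction}

Throughout, $(M,g)$ is a compact connected Riemannian manifold of dimension $n\ge2$ and volume $\abs M$, $A$ is a smooth real $1$-form with magnetic field $B=dA$, and $q$ is a continuous real function. With $\nabla^Au=du-iuA$, the \emph{magnetic Schr\"odinger operator} $H_{A,q}=(\nabla^A)^\star\nabla^A+q$ is the operator of the Hermitian form
$$
Q_{A,q}(u)=\int_M\big(\abs{\nabla^Au}^2+q\abs u^2\big)v_g,\qquad u\in H^1(M,\mathbf C).
$$
If $\partial M\neq\emptyset$, this amounts to imposing magnetic Neumann conditions. The eigenvalues $\lambda_1(H_{A,q})\le\lambda_2(H_{A,q})\le\cdots$ are given by the min-max principle over complex subspaces.

\smallskip
The purpose of this paper is to give a simple proof of the upper bound for the whole spectrum due to Colbois, El Soufi, Ilias and Savo \cite[Theorem 6]{CEIS}, restated in a stronger form as Theorem \ref{main} below. For $A=0$ and $q=0$, that result already contains Korevaar's conformal bound \cite{Ko}.

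The proof in \cite{CEIS} passes to a scalar operator and quotes two theorems. The conformal estimate comes from Grigor'yan, Nadirashvili and Sire \cite{GNS}. They reduce signed potentials to potentials of one sign through an extremal problem, using Poisson kernel estimates, a Harnack inequality and a balayage argument. They then apply the work of Grigor'yan, Netrusov and Yau \cite{GNY}, which is based on a decomposition of metric measure spaces by annuli. The Ricci estimate comes from Hassannezhad \cite{Ha2}, whose construction \cite{Ha1} combines that decomposition with the one of Colbois and Maerten \cite{CM}. The later estimates of Kokarev \cite{Kk} also rely on \cite{GNY,GNS}.

\smallskip
We use none of these results. Instead of constructing $k$ test functions which each carry a fixed share of the volume, we start from the fact that $H_{A,q}-\lambda_k$ cannot be negative on $k$ disjoint sets. This gives a cover of $M$ by few sets on which it is non-negative, and we cut the constant function along that cover. The sign of the potential plays no role. Apart from the min-max principle, the tools are the Bishop--Gromov volume comparison and a qualitative use of the Sobolev embedding.

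\subsection{Preliminary facts and notation}

We write $\norm{\cdot}$ for the $L^2$-norm. A form is \emph{tangential} if its contraction with the normal vanishes along $\partial M$. As in \cite{CEIS}, we take the potential in the form
\begin{equation}\label{hodge}
A=\delta\psi+h,
\end{equation}
where $\psi$ is a tangential $2$-form and $h$ is a closed, co-closed, tangential $1$-form. By the Hodge decomposition, every potential is gauge equivalent to such a one. Let $\LZ$ be the lattice of the closed, co-closed, tangential $1$-forms with periods in $2\pi\mathbf Z$, and let $d(h,\LZ)$ be the $L^2$-distance from $h$ to $\LZ$.

Let $\lambda''_{1,1}(M)>0$ be the first eigenvalue of the Hodge Laplacian on co-exact $1$-forms, with absolute boundary conditions. (It is defined only for $n\ge2$.) By its variational characterization,
\begin{equation}\label{coexact}
\lambda''_{1,1}(M)\,\norm{\delta\psi}^2\le\norm{d\delta\psi}^2=\norm B^2,
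\end{equation}
with equality exactly when $\delta\psi$ belongs to the corresponding eigenspace. All the estimates involve the quantity
$$
\Gamma=\Gamma(M,A,q)=\frac1{\abs M}\left(d(h,\LZ)^2+\frac{\norm B^2}{\lambda''_{1,1}(M)}+\int_Mq\,v_g\right).
$$

Choose $\omega\in\LZ$ closest to $h$, and set once and for all
$$
A'=A-\omega,\qquad Q=Q_{A',q},\qquad W=\abs{A'}^2+q.
$$
This choice of gauge is taken from \cite{CEIS}.

\begin{prop}\label{gauge}
\begin{enumerate}
\item The operators $H_{A,q}$ and $H_{A',q}$ have the same spectrum.
\item If $f$ is real and Lipschitz, then $Q(f)=\int_M(\abs{df}^2+Wf^2)v_g$.
\item One has $\int_MWv_g\le\Gamma\abs M$, with equality if and only if \eqref{coexact} is an equality.
\end{enumerate}
\end{prop}

\begin{proof}
1. The function $\chi(x)=\exp(i\int_{x_0}^x\omega)$ is well defined and has modulus one, and $\nabla^A(\chi u)=\chi\nabla^{A'}u$.

2. The real and imaginary parts of $\nabla^{A'}f$ are $df$ and $-fA'$.

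3. By Green's formula, $\delta\psi$ is orthogonal to the closed form $h-\omega$. Hence $\norm{A'}^2=d(h,\LZ)^2+\norm{\delta\psi}^2$, and we apply \eqref{coexact}.
\end{proof}

\subsection{Statement of results}

We begin with the two lowest eigenvalues \cite[Theorems 2 and 5]{CEIS}, for which a boundary is allowed.

\begin{thm}\label{first}
One has $\lambda_1(H_{A,q})\le\Gamma(M,A,q)$. When $H^1(M,\mathbf R)=0$, equality holds if and only if $\delta\psi$ belongs to the eigenspace of $\lambda''_{1,1}(M)$ and $\abs{\delta\psi}^2+q\equiv\lambda_1(H_{A,q})$.
\end{thm}

The conformal volume $V_c(M)$ of Li and Yau \cite{LY} is the infimum, over all $m$ and all conformal immersions $\phi:M\to\mathbf S^m$, of $\sup_\gamma{\rm Vol}(\gamma\circ\phi)$. Here $\gamma$ ranges over the M\"obius group of $\mathbf S^m$.

\begin{thm}\label{second}
One has
$$
\lambda_2(H_{A,q})\le\Gamma(M,A,q)+n\left(\frac{V_c(M)}{\abs M}\right)^{2/n}.
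$$
\end{thm}

The exponent $2/n$ is forced by scaling. In \cite{CEIS} it appears in the proof but is omitted from the statement.

\medskip
We come to the main theorem. For a closed manifold, the \emph{min-conformal volume} of \cite{Ha1} is
$$
V([g])=\inf\big\{\abs M_{g_0}:\ g_0\in[g],\ {\rm Ric}_{g_0}\ge-(n-1)g_0\big\}.
$$
It is finite, since large constant multiples of $g$ are admissible.

\begin{thm}\label{main}
There is a constant $C_n$, depending only on $n$, such that for every closed manifold $(M^n,g)$, all potentials $A$ and $q$ as above, and all $k\ge1$,
\begin{equation}\label{mainineq}
\lambda_k(H_{A,q})\le\Gamma(M,A,q)+C_n\left(\frac{V([g])+k-1}{\abs M}\right)^{2/n}.
\end{equation}
In particular:
\begin{enumerate}
\item With $c([g])=C_n(1+V([g]))^{2/n}$, one has
$$
\lambda_k(H_{A,q})\le\Gamma(M,A,q)+c([g])\left(\frac k{\abs M}\right)^{2/n}.
$$
\item If ${\rm Ric}_g\ge-a^2(n-1)g$, then
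$$
\lambda_k(H_{A,q})\le\Gamma(M,A,q)+C_na^2+C_n\left(\frac k{\abs M}\right)^{2/n}.
$$
\end{enumerate}
\end{thm}

Assertions 1 and 2 give the two parts of \cite[Theorem 6]{CEIS}. There, the second part assumes $\abs A^2+q\ge0$ and has a dimensional constant $c_1$ in front of $\Gamma$. Here there is no sign assumption, and $c_1=1$.

\smallskip
Theorem \ref{main} is proved in Section \ref{sec:higher}, which depends only on Proposition \ref{gauge}. Some of the ideas have well-known origins. Removing unstable sets until what remains is stable goes back at least to Fischer-Colbrie \cite{FC}. Song \cite{So} compares covers by stable balls with the maximal number of disjoint unstable sets, in the setting of minimal hypersurfaces. The computation in Lemma \ref{cut} is an instance of the IMS localization formula \cite[Section 3.1]{CFKS}. What we believe to be new is the ordered cover of Lemma \ref{cover} and its use for eigenvalue bounds.

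The proof of Theorem \ref{first} is essentially that of \cite{CEIS}. The proof of Theorem \ref{second} adapts the balancing argument of Hersch \cite{He}, Li and Yau \cite{LY}, and El Soufi and Ilias \cite{EI}. It avoids a comparison inequality used in \cite{CEIS}, which we discuss in Section \ref{sec:remark}.

\section{Upper bound for the first eigenvalue of $H_{A,q}$}

We prove Theorem \ref{first}. The form $A'$ is co-closed and tangential, hence orthogonal to all exact forms. So the sesquilinear form associated with $Q$ satisfies
\begin{equation}\label{one}
Q(u,1)=\int_M\big(i\scal{du}{A'}+Wu\big)v_g=\int_MWu\,v_g,\qquad u\in H^1(M,\mathbf C).
\end{equation}
Testing with the function $1$ and using Proposition \ref{gauge}, we get
$$
\lambda_1(H_{A,q})\le\frac1{\abs M}\int_MWv_g\le\Gamma.
$$
The first inequality is an equality if and only if $1$ is a first eigenfunction of $H_{A',q}$. By \eqref{one}, this means $W\equiv\lambda_1(H_{A,q})$. The second is an equality if and only if \eqref{coexact} is. When $H^1(M,\mathbf R)=0$ we have $A'=\delta\psi$, and the theorem follows. \qed

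\section{Upper bound for the second eigenvalue of $H_{A,q}$}

We prove Theorem \ref{second}. Let $\lambda=\lambda_2(H_{A,q})$, and consider the Hermitian form $E=Q-\lambda\norm\cdot^2$ and the signed measure $\mu=(\lambda-W)v_g$. By Proposition \ref{gauge}, $\mu(M)\ge(\lambda-\Gamma)\abs M$. We may therefore assume $\mu(M)>0$, that is, $E(1)<0$.

Let $\phi:M\to\mathbf S^m$ be a conformal immersion. For $\xi\in\mathbf R^{m+1}$ with $\abs\xi\le1$, put
$$
\gamma_\xi(y)=\xi+\frac{1-\abs\xi^2}{\abs{y+\xi}^2}\,(y+\xi),\qquad y\in\mathbf S^m,\ y\ne-\xi.
$$
This is a M\"obius transformation if $\abs\xi<1$, and the constant $\xi$ if $\abs\xi=1$. The fibres of $\phi$ have measure zero, so by dominated convergence the map $\xi\mapsto\mu(M)^{-1}\int_M\gamma_\xi\circ\phi\,d\mu$ is continuous on the closed unit ball. It is the identity on the boundary, so by Brouwer's theorem it vanishes at some interior point $\xi$.

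By \eqref{one}, the components of $\Phi=\gamma_\xi\circ\phi$ satisfy $E(\Phi_j,1)=\int_M\Phi_j\,d\mu=0$. Hence $E(\Phi_j)\ge0$, since otherwise $E$ would be negative definite on a complex plane, contrary to $\lambda=\lambda_2$. Summing over $j$, and using H\"older's inequality and the conformality of $\Phi$, we obtain
$$
(\lambda-\Gamma)\abs M\le\mu(M)\le\int_M\abs{d\Phi}^2v_g\le n\,{\rm Vol}(\Phi)^{2/n}\abs M^{1-2/n}.
$$
It remains to bound ${\rm Vol}(\Phi)$ by $\sup_\gamma{\rm Vol}(\gamma\circ\phi)$ and to take the infimum over $\phi$. \qed

\section{Upper bounds for higher order eigenvalues of $H_{A,q}$}\label{sec:higher}

Now $M$ is closed. Fix $k\ge1$ and let $\lambda=\lambda_k(H_{A,q})$. For a real Lipschitz function $f$, set
$$
E(f)=Q(f)-\lambda\norm f^2=\int_M\big(\abs{df}^2+(W-\lambda)f^2\big)v_g.
$$
Call a set $U\subset M$ \emph{stable} if $E(f)\ge0$ for every such $f$ vanishing outside $U$. The empty set is stable, and so is every subset of a stable set. We need two more facts.

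\begin{enumerate}
\item[(S1)] \emph{There are no $k$ pairwise disjoint unstable sets.}

Otherwise we find $f_1,\dots,f_k$ with $E(f_i)<0$ and $f_if_j=0$ for $i\ne j$. Since $df_i=0$ almost everywhere on $\{f_i=0\}$, every nonzero complex combination $u=\sum z_if_i$ satisfies $Q(u)-\lambda\norm u^2=\sum\abs{z_i}^2E(f_i)<0$. The min-max principle then gives $\lambda_k<\lambda$.

\item[(S2)] \emph{Every open set of sufficiently small volume is stable.}

Take $p>2$ such that $H^1$ embeds in $L^p$. If $f$ vanishes outside $U$, then
$$
\norm f^2\le\abs U^{1-2/p}\norm f_{L^p}^2\le K\abs U^{1-2/p}\big(\norm{df}^2+\norm f^2\big)
$$
with $K=K(M,g)$. So $\norm{df}^2\ge\sup\abs{W-\lambda}\,\norm f^2$ when $\abs U$ is small.
\end{enumerate}

\subsection{An ordered cover}

Fix $g_0\in[g]$ with ${\rm Ric}_{g_0}\ge-(n-1)g_0$. From now on, distances and open balls $D(x,r)$ refer to $g_0$. A ball $D$ comes with its center and radius, and $2D$ is the concentric ball of twice the radius.

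For each integer $j\ge0$, choose a maximal set of points at mutual distances at least $2^{-j}$. Let $\D_j$ be the finite family of balls of radius $2^{-j}$ centered at these points. By maximality, $\D_j$ covers $M$. There is $N=N(n)\ge1$ such that, for all $x\in M$ and $r=2^{-j}$,
\begin{equation}\label{BG}
D(x,5r)\text{ contains at most $N$ centers of }\D_j,\qquad\abs{D(x,2r)}_{g_0}\le Nr^n.
\end{equation}
The second bound is Bishop's inequality. For the first, the balls $D(y,r/2)$ around the centers in question are disjoint and lie in $D(x,6r)\subset D(y,11r)$, and $\abs{D(y,11r)}_{g_0}\le N\abs{D(y,r/2)}_{g_0}$ by the Bishop--Gromov inequality.

\begin{lemma}\label{cover}
There is a cover of $M$ by distinct balls $D_1,\dots,D_m\in\bigcup_j\D_j$, of which at most $N(k-1)$ are not in $\D_0$, such that all the sets
$$
S_i=2D_i\setminus(D_1\cup\dots\cup D_{i-1})
$$
are stable.
\end{lemma}

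\begin{proof}
By (S2), there is $J$ such that $2D$ is stable for all $D\in\D_J$. Go through the balls of $\D_J,\D_{J-1},\dots,\D_0$ one at a time, from the smallest radius to the largest. \emph{Mark} the ball $D$ if the set
$$
U_D=2D\setminus\bigcup\{2D':\ D'\text{ was marked before }D\}
$$
is unstable. The sets $U_D$ of the marked balls are pairwise disjoint, so at most $k-1$ balls are marked, by (S1). None of them is in $\D_J$.

The \emph{children} of a marked ball $D\in\D_j$ are the balls of $\D_{j+1}$ which meet $2D$. They cover $2D$, and by \eqref{BG} there are at most $N$ of them. Let $D_1,\dots,D_m$ be the list of all the children and all the balls of $\D_0$, without repetition, in order of non-decreasing radius. This list covers $M$ and satisfies the required count.

If $D$ is marked and its radius is at most that of $D_i$, then its children come before $D_i$ in the list, so $S_i\cap2D=\emptyset$. If $D_i$ is itself marked, this shows that $S_i$ is empty. If $D_i$ is not marked, it shows that $S_i$ is contained in $U_{D_i}$, which is stable.
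\end{proof}

\subsection{Cutting the constant function}

Write $D_i=D(x_i,r_i)$ and define
$$
\theta_i(x)=\frac\pi2\min\Big\{1,\Big(2-\frac{{\rm dist}(x,x_i)}{r_i}\Big)_+\Big\}.
$$
Then $\theta_i=\pi/2$ on $D_i$, $\theta_i=0$ outside $2D_i$, and $\abs{d\theta_i}_{g_0}\le\pi/(2r_i)$.

\begin{lemma}\label{cut}
One has $\displaystyle\int_M(\lambda-W)v_g\le\int_M\sum_{i=1}^m\abs{d\theta_i}^2\,v_g$.
\end{lemma}

\begin{proof}
Put $w_0=1$ and, for $1\le i\le m$,
$$
f_i=w_{i-1}\sin\theta_i,\qquad w_i=w_{i-1}\cos\theta_i.
$$
Then $w_i$ vanishes on $D_1\cup\dots\cup D_i$. In particular $w_m=0$, and $f_i$ vanishes outside $S_i$, so that $E(f_i)\ge0$. Moreover $0\le w_i\le1$ and
$$
f_i^2+w_i^2=w_{i-1}^2,\qquad\abs{df_i}^2+\abs{dw_i}^2=\abs{dw_{i-1}}^2+w_{i-1}^2\abs{d\theta_i}^2.
$$
Therefore
$$
E(w_i)\le E(w_i)+E(f_i)\le E(w_{i-1})+\norm{d\theta_i}^2.
$$
Summing over $i$ gives $0\le E(1)+\sum_i\norm{d\theta_i}^2$, which is the claim.
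\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $\rho(x)$ be the smallest radius $r_i$ such that $x\in2D_i$. By \eqref{BG}, a point lies in at most $N$ of the balls $2D_i$ of any given radius. The radii are powers of $2$, so almost everywhere
$$
\sum_i\abs{d\theta_i}_{g_0}^2\le\frac{\pi^2N}{4\rho^2}\Big(1+\frac14+\frac1{16}+\cdots\Big)\le\frac{4N}{\rho^2}.
$$
Next,
$$
\int_M\rho^{-n}v_{g_0}\le\sum_ir_i^{-n}\abs{2D_i}_{g_0}\le N\abs M_{g_0}+N^2(k-1).
$$
Indeed, the balls of $\D_0$ contribute at most $N\abs M_{g_0}$, by the same overlap bound. There are at most $N(k-1)$ other balls, and each contributes at most $N$, by \eqref{BG}.

We now apply Proposition \ref{gauge}, Lemma \ref{cut} and H\"older's inequality:
$$
(\lambda-\Gamma)\abs M\le\int_M(\lambda-W)v_g\le\abs M^{1-2/n}\left(\int_M\Big(\sum_i\abs{d\theta_i}^2\Big)^{n/2}v_g\right)^{2/n}.
$$
The last integral is conformally invariant, so it can be computed in the metric $g_0$. The two preceding estimates give
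$$
\lambda-\Gamma\le4N^{1+4/n}\left(\frac{\abs M_{g_0}+k-1}{\abs M}\right)^{2/n}.
$$
Taking the infimum over $g_0$ proves \eqref{mainineq} with $C_n=4N^{1+4/n}$.

\smallskip
Assertion 1 follows from $V([g])+k-1\le(1+V([g]))k$. Under the hypothesis of Assertion 2, the metric $g_0=b^2g$ is admissible for every $b>\abs a$, so $V([g])\le\abs a^n\abs M$. We conclude with the inequality $(s+t)^{2/n}\le s^{2/n}+t^{2/n}$. \qed

\subsection{A remark on the comparison with a scalar operator}\label{sec:remark}

The reduction to the scalar case in \cite{CEIS} is made through the inequality $\lambda_k(H_{A,q})\le\lambda_k(\Delta+\abs A^2+q)$. The two quadratic forms agree on real functions, but not on their complex combinations, and this inequality can fail.

For example, on $\mathbf R^2/(2\pi\mathbf Z)^2$ take $q=0$ and $A=t\,dx$ with $0<t<\frac12$. The two spectra consist of the numbers $(l-t)^2+l'^2$ and $l^2+l'^2+t^2$ respectively, with $l,l'\in\mathbf Z$. Thus
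$$
\lambda_5(H_{A,0})=\min\{(1+t)^2,\ 1+(1-t)^2\}>1+t^2=\lambda_5(\Delta+\abs A^2).
$$
The inequality does hold with $\lambda_{2k-1}$ on the right, because orthogonality to $k-1$ complex eigenfunctions imposes $2k-2$ real conditions. This is enough for the route to \cite[Theorem 6]{CEIS} through \cite{GNS,Ha2}. The issue does not arise above, since the cross terms vanish, by disjointness in (S1) and by \eqref{one} and the balancing in the proof of Theorem \ref{second}.

\end{document}
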